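\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Lbar}{{\overline L}}
\newcommand{\isom}{\cong}
\newcommand{\ra}{\longrightarrow}

\newenvironment{ProofOf}[1]{\par\noindent{\em Proof of #1.}}%
                        {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\begin{document}

\title[Conics and visible 2-torsion]%
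{Conics and visible 2-torsion \\ in the Tate-Shafarevich group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Fisher's theorem that, for an elliptic curve
  over a number field, any two $2$-torsion classes in the
  Tate-Shafarevich group become visible in a single abelian surface.
  The surface is found by solving three conics and dividing one
  polynomial by another.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $E/k$ an elliptic curve. The
Tate-Shafarevich group $\Sha(E/k)$ consists of the classes in $H^1(k,E)$
that vanish in $H^1(k_v,E)$ at every place $v$. These classes are
represented by curves of genus one, and Mazur proposed looking for these
curves among the translates of $E$ in a larger abelian variety.

\begin{Definition}
  Let $\iota : E \to A$ be an embedding of abelian varieties over $k$.
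  A class $\xi \in H^1(k,E)$ is {\em visible} in $A$ if
  $\iota_* \xi = 0$ in $H^1(k,A)$.
\end{Definition}

In many of the examples studied by Cremona and Mazur \cite{CM}, one
abelian surface accounts for the whole of $\Sha(E/\Q)$. The first general
results treated one class at a time. A surface was shown to suffice by
Mazur \cite{Mazur} for a class in $\Sha(E/k)[3]$, and by Klenke
\cite{Klenke} for a class in $H^1(k,E)[2]$. Bruin \cite{Bruin} gave
explicit constructions for a class in $\Sha(E/k)[2]$. Fisher
\cite[Theorem 1.2]{F26} recently obtained the following result for two
classes.

\begin{Theorem}
  \label{thm:main}
  Let $\xi, \eta \in \Sha(E/k)[2]$. There is an abelian surface $A/k$,
  with an embedding $E \to A$, in which both $\xi$ and $\eta$ are visible.
\end{Theorem}

Fisher attaches to a pair of binary quartics a singular intersection of
two quadrics in $\PP^5$. He gives three ways of finding rational points
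on this threefold: by del Pezzo surfaces, by a birational map to a
Brauer-Severi variety, and by a parametrisation built from a
$(2,2,2)$-form. A comparison of torsors then converts a suitable point
into the required surface.

We give a proof that needs neither the threefold nor the invariant theory
of binary quartics. It uses only the classical $2$-descent map and the
Hasse principle for conics. The idea is as follows. Write $E$ as
$y^2 = f(x)$, and let $\theta$ be the class of $x$ modulo $f$. By solving
three conics we represent $\xi$, $\eta$ and $\xi + \eta$ by linear
expressions $l_1(\theta)$, $l_2(\theta)$, $l_3(\theta)$ whose product is
a square, say $m(\theta)^2$ with $\deg m \leqslant 2$. Then
\[ m(x)^2 - l_1(x) l_2(x) l_3(x) = h(x) f(x) \]
with $\deg h \leqslant 1$. Provided $h$ is coprime to $f$, the right hand
side shows that $F : y^2 = h(x) f(x)$ is an elliptic curve with the same
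$2$-torsion as $E$. The left hand side shows that $F$ has rational points
above $x = \infty$ and above the roots of the $l_i$. These points make
$\xi$ and $\eta$ visible in a quotient of $E \times F$.

Several ingredients come from earlier work. Gluing two curves along their
torsion is the method of \cite{CM, Mazur}, and the conics are those of
classical $2$-descent. Curves of the form $dy^2 = (x-a)f(x)$, and their
descent maps, were used by Bruin \cite{Bruin} to make one class visible.
The third class $\xi + \eta$ is used in \cite[Section 8]{F26}, and the
square root $m$ appears in Fisher's formula for the Cassels-Tate pairing
\cite[Theorem 3.1]{F22}. Forcing points on a curve by writing its
equation as a square minus a product of linear factors is a device
familiar from Mestre \cite{Mestre}. What we add is the observation that
the quotient $h$ already supplies a curve that works for both classes.

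Section~\ref{sec:2sel} recalls the facts we need about $2$-descent. We
obtain the polynomial identity in Section~\ref{sec:conics}, and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:vis}. Section~\ref{sec:ex}
contains an example.

\section{The $2$-Selmer group}
\label{sec:2sel}

For an elliptic curve $E$ over a field $K$ of characteristic $0$ we write
$\kappa_E$ for the connecting map in the exact sequence
\[ 0 \ra E(K)/2E(K) \stackrel{\kappa_E}{\ra} H^1(K,E[2])
   \ra H^1(K,E)[2] \ra 0. \]
The Selmer group $S^{(2)}(E/k)$ is the group of classes in $H^1(k,E[2])$
whose restriction to $k_v$ lies in $\kappa_E(E(k_v))$ for all $v$. It
maps onto $\Sha(E/k)[2]$.

\begin{Lemma}
  \label{lem:glue}
  Let $F/k$ be an elliptic curve, and suppose we have identified $E[2]$
  and $F[2]$ as Galois modules. There is an abelian surface $A/k$
  containing $E$ such that, for every class in
  $\kappa_F(F(k)) \subset H^1(k,E[2])$, its image in $H^1(k,E)$ is
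  visible in $A$.
\end{Lemma}

\begin{proof}
  Let $A$ be the quotient of $E \times F$ by $\{(T,T) : T \in E[2]\}$.
  Both $E$ and $F$ embed in $A$, and the two embeddings agree on the
  $2$-torsion. So the map $H^1(k,E[2]) \to H^1(k,E) \to H^1(k,A)$ also
  factors through $H^1(k,F)$, where $\kappa_F(F(k))$ has image zero.
\end{proof}

Let $L$ be a cubic \'etale $K$-algebra, with norm $N$. The algebra
$\Lbar = L \otimes_K \overline{K}$ is a product of copies of
$\overline{K}$, indexed by the three $K$-algebra maps
$\sigma : L \to \overline{K}$. Put $M = \mu_2(\Lbar)/\{\pm 1\}$. The norm
splits the inclusion of $\{\pm 1\}$ in $\mu_2(\Lbar)$, so Kummer theory
gives
\[ H^1(K,M) = L^\times / K^\times (L^\times)^2. \]
We write $[\delta]$ for the class of $\delta \in L^\times$ in this group.

If $L = K[\varphi]$ and $d \in K^\times$ then
\begin{equation}
  \label{eq:curve}
  y^2 = d \, N(x - \varphi)
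\end{equation}
is an elliptic curve. We always identify its $2$-torsion with $M$ by
sending $(\sigma(\varphi),0)$ to the vector with entry $1$ at $\sigma$
and $-1$ in the other two places. (This is the map given by the Weil
pairing.) The basic formula of $2$-descent then reads as follows.

\begin{Lemma}
  \label{lem:descent}
  The connecting map for the curve~\eqref{eq:curve} sends a $K$-point
  $(x,y)$ with $y \neq 0$ to $[x - \varphi]$.
\end{Lemma}

\begin{proof}
  For $d = 1$ this is classical; see \cite[Chapter 15]{Cassels} or
  \cite{Schaefer}. (It is usually stated for the kernel of
  $N : L^\times/(L^\times)^2 \to K^\times/(K^\times)^2$, which maps
  isomorphically onto $L^\times / K^\times (L^\times)^2$.) In general,
  $(x,y) \mapsto (dx,dy)$ is an isomorphism onto the curve
  $y^2 = N(x - d\varphi)$. It respects the identifications with $M$, and
  $[dx - d\varphi] = [x - \varphi]$.
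\end{proof}

From now on we fix an equation $y^2 = f(x,1)$ for $E$, where
$f \in k[x,z]$ is a binary cubic form whose coefficient of $x^3$ is $1$.
We put $L = k[x]/(f(x,1))$ and let $\theta \in L$ be the class of $x$.
Thus $f = N(x - \theta z)$, and $S^{(2)}(E/k)$ is a subgroup of
$L^\times / k^\times (L^\times)^2$. For a binary form $g$ we abbreviate
$g(\theta,1)$ to $g(\theta)$.

\section{Conics}
\label{sec:conics}

We regard $\Lbar$ as an affine $3$-space whose set of $k$-points is $L$.
For $\delta \in L^\times$ we define
\[ V_\delta = \{ u \in \Lbar : \delta u^2 \in \kbar + \kbar \theta \}. \]
The following lemma is standard.

\begin{Lemma}
  \label{lem:conic}
  If $[\delta] \in S^{(2)}(E/k)$ then the $k$-points of $V_\delta$ are
  Zariski dense in $V_\delta$.
\end{Lemma}

\begin{proof}
  Let $t : L \to k$ be the coefficient of $\theta^2$ relative to the
  basis $1,\theta,\theta^2$. The matrix
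  $(t(\theta^{i+j}))_{0 \leqslant i,j \leqslant 2}$ has $1$'s on the
  antidiagonal and $0$'s above it. Since $\delta$ is a unit, it follows
  that the quadratic form $t(\delta u^2)$ is non-degenerate. So
  $V_\delta$ is the cone over the smooth conic $t(\delta u^2) = 0$.

  At each place $v$ we have $[\delta] = \kappa_E(P)$ for some
  $P \in E(k_v)$. As $2E(k_v)$ is infinite, we may choose
  $P \notin E[2]$. By Lemma~\ref{lem:descent} we then have
  $\delta u^2 = c(x(P) - \theta)$ for some $c \in k_v^\times$ and
  $u \in (L \otimes k_v)^\times$. Hence the conic has a $k_v$-point. By
  the Hasse-Minkowski theorem it has a $k$-point, and so is isomorphic to
  $\PP^1$ over $k$. The lemma follows.
\end{proof}

\begin{Proposition}
  \label{prop:identity}
  Let $\delta_1,\delta_2,\delta_3 \in L^\times$ represent elements of
  $S^{(2)}(E/k)$, with $\delta_1 \delta_2 \delta_3 = 1$. Then there are
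  linear forms $l_1,l_2,l_3,h$ and a quadratic form $m$ in $k[x,z]$ such
  that
  \begin{equation}
    \label{eq:identity}
    m^2 - z \, l_1 l_2 l_3 = h f,
  \end{equation}
  with $l_i(\theta) \in \delta_i (L^\times)^2$ for $i = 1,2,3$ and
  $h(\theta) \in L^\times$.
\end{Proposition}

\begin{proof}
  Let $V = V_{\delta_1} \times V_{\delta_2} \times V_{\delta_3}$. A point
  $u = (u_1,u_2,u_3) \in V$ determines unique linear forms $l_i$, and a
  unique quadratic form $m$, with
  \[ l_i(\theta) = \delta_i u_i^2 \quad \text{ and } \quad
     m(\theta) = u_1 u_2 u_3. \]
  The quartic form $m^2 - z \, l_1 l_2 l_3$ vanishes at $(\theta,1)$, so
  it equals $hf$ for a unique linear form $h$ (possibly zero). The
  coefficients of $l_i$, $m$ and $h$ are polynomial functions of $u$,
  defined over $k$. It therefore suffices to find a $k$-point of $V$ at
  which the polynomial function
  \[ D(u) = N(u_1 u_2 u_3 \, h(\theta)) \]
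  is non-zero. By Lemma~\ref{lem:conic} the $k$-points are dense in $V$,
  so we need only find such a point over $\kbar$.

  Over $\kbar$ we may factor $z^3 - f$ as a product of linear forms
  $l_1 l_2 l_3$. Then $l_1(\theta) l_2(\theta) l_3(\theta) = 1$. Every
  unit in $\Lbar \isom \kbar^3$ is a square, so we can solve
  $\delta_i u_i^2 = l_i(\theta)$ for $i = 1,2$. The same equation then
  holds for $i = 3$ with $u_3 = (u_1 u_2)^{-1}$. At this point of $V$ we
  have $m = z^2$ and $hf = z^4 - z(z^3 - f) = zf$. Hence $h = z$ and
  $D(u) = 1$.
\end{proof}

\section{Application to visibility}
\label{sec:vis}

We now put the curve $y^2 = hf$ in the form~\eqref{eq:curve}, by moving
the root of $h$ to infinity, and read off its rational points
from~\eqref{eq:identity}.

\medskip

\begin{ProofOf}{Theorem~\ref{thm:main}}
  Lift $\xi$ and $\eta$ to classes $[\delta_1]$ and $[\delta_2]$ in
  $S^{(2)}(E/k)$, and put $\delta_3 = (\delta_1 \delta_2)^{-1}$. Let
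  $l_1,l_2,l_3,h,m$ be given by Proposition~\ref{prop:identity}, and put
  $l_0 = z$.

  We take new coordinates on $\PP^1$, given by $Z = h$ and any linear
  form $X \in k[x,z]$ independent of $Z$. Since $Z(\theta)$ is a unit we
  may put $\varphi = X(\theta)/Z(\theta) \in L$. The three distinct roots
  of $f$ are now $(X:Z) = (\sigma(\varphi):1)$. Therefore
  $L = k[\varphi]$, and $f = d \, N(X - \varphi Z)$ for some
  $d \in k^\times$. Write $l_i = a_i X + b_i Z$ and
  $m = \widetilde{m}(X,Z)$. Setting $Z = 1$ in~\eqref{eq:identity} gives
  two expressions for the same elliptic curve
  \[ F : \quad y^2 = d \, N(X - \varphi)
     = \widetilde{m}(X,1)^2 - \prod_{i=0}^3 (a_i X + b_i). \]
  By the first expression we have $F[2] = M = E[2]$.

  We claim that for $i = 0,1,2,3$ the class of the unit
  \[ \lambda_i = l_i(\theta)/h(\theta) = a_i \varphi + b_i \]
  lies in $\kappa_F(F(k))$. If $a_i = 0$ then this class is trivial.
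  Otherwise the second expression shows that $F$ has a $k$-point $P_i$
  with $X$-coordinate $-b_i/a_i$. Since
  $X(P_i) - \varphi = -\lambda_i/a_i$ is a unit, we have
  $y(P_i) \neq 0$. So $\kappa_F(P_i) = [\lambda_i]$ by
  Lemma~\ref{lem:descent}, proving the claim.

  Finally $l_0(\theta) = 1$, and so for $i = 1,2$ we have
  \[ [\delta_i] = [l_i(\theta)] = [\lambda_i/\lambda_0]
     \in \kappa_F(F(k)). \]
  By Lemma~\ref{lem:glue} both $\xi$ and $\eta$ are visible in
  $A = (E \times F)/M$.
\end{ProofOf}

\begin{Remark}
  The arithmetic of $k$ was used only to find points on the conics in
  Lemma~\ref{lem:conic}. Over any field $k$ of characteristic $0$, the
  same argument shows that two classes in $H^1(k,E[2])$ come from
  rational points on a single curve $F$ with $F[2] \isom E[2]$, provided
  that the conics attached to these classes and to their sum have
  $k$-points. This should be compared with \cite[Proposition 8.1]{F26},
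  where the hypothesis is phrased in terms of the obstruction map.
\end{Remark}

\section{An example}
\label{sec:ex}

We work through the example treated in \cite[Example 7.1]{F26}.

\begin{Example}
  The curve $y^2 + y = x^3 - x^2 - 929x - 10595$ over $\Q$ has Cremona
  label $571a1$. The map $(x,y) \mapsto (4x + 69, 8y + 4)$ takes it to
  $E : y^2 = f(x,1)$, where
  \[ f = x^3 - 211 x^2 z - 29 x z^2 - z^3. \]
  Its $2$-Selmer group is isomorphic to $(\Z/2\Z)^2$. The binary quartics
  listed in \cite[Example 3.4]{F22} have cubic invariants
  $4(11\theta + 1)$, $16\theta$ and $4(31\theta + 2)$, so the Selmer
  group is generated by $[\theta]$ and $[11\theta + 1]$. An identity of
  the form~\eqref{eq:identity} is
  \[ (x^2 - xz)^2 - z \cdot x (11x + z)(19x + z) = x f. \]
  Taking $X = z$ and $Z = x$ gives
  \[ F : \quad y^2 = 1 - 211X - 29X^2 - X^3
     = (1 - X)^2 - X(X + 11)(X + 19). \]
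  The points $(0,1)$, $(-11,12)$ and $(-19,20)$ on $F$ have images
  $[1/\theta]$, $[(11\theta + 1)/\theta]$ and $[(19\theta + 1)/\theta]$
  under $\kappa_F$. Hence all of $\Sha(E/\Q)[2]$ is visible in
  $(E \times F)/M$. The substitution $(X,y) = (-4x' - 11, 8y' + 4)$
  identifies $F$ with the curve
  \[ y'^2 + y' = x'^3 + x'^2 - 4x' + 2 \]
  labelled $571b1$, which is the one found by Cremona and Mazur \cite{CM}.
\end{Example}

\end{document}
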